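\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\title{When can speckle noise be treated as additive noise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

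\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an image from coherent measurements corrupted by speckle and additive noise. Minimax rates for this problem have so far been derived one signal class at a time, mostly for identity or random forward operators. We prove a general equivalence with additive Gaussian noise, which requires no model for the image.

To every imaging system, with arbitrary forward operators, noise level and number of looks, we associate an explicit linear model with additive noise. (i) Every estimator in either model is matched by an estimator in the other, simultaneously at all images, up to a factor $12$ in mean squared error and a constant factor in the noise level. The error is measured in the Fisher norm of the system, and only the passage from speckle to additive noise needs a lower bound on the image. (ii) In Euclidean norm, this reduces the minimax risk of an arbitrary class to its denoising risk. The reduction holds up to constants for direct observations, and with explicit remainders for Fourier apertures and Gaussian sensing matrices. (iii) Suppose that the sensors are coupled in groups of size $b$ and that $L\ge b$ looks are taken. Then every statistic of the additive model has a speckle version with the same mean and no larger variance. We find the exact noise level at which this holds. For $L<b$ it fails at every noise level, and the two Euclidean minimax risks can differ by a factor of order $n/\log n$ for an image with $n$ pixels.
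\end{abstract}

\section{Introduction}

\subsection{Motivation and Problem Set-up}

Estimation under additive Gaussian noise is understood for a very large range of signal classes. Much less is known for speckle, the multiplicative noise that affects radar, ultrasound and holographic images \cite{Goodman}. Practitioners often adapt Gaussian denoisers to speckle \cite{MuLoG}, and one would like the theory to carry over in the same way. This paper shows in what sense it does.

We use the multilook model of coherent imaging \cite{ZJM,XJM}. An image $f\in[0,1]^n$ is observed through
\begin{equation}\label{eq:model}
y_\ell=A_\ell\diag(f)\,\xi_\ell+\tau_\ell,\qquad \ell=1,\dots,L .
\end{equation}
The speckle vectors $\xi_\ell\sim\cN(0,I_n)$ and the additive noises $\tau_\ell\sim\cN(0,\sigma^2I_m)$ are independent. The matrices $A_\ell\in\R^{m\times n}$ and the level $\sigma\ge0$ are known and otherwise arbitrary. The law of the data depends only on the \emph{intensity} $\theta=(f_1^2,\dots,f_n^2)$. For a class $\cC\subset[0,1]^n$, put
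\[
R(\cC):=\inf_{\hat\theta}\sup_{\theta\in\cC}\E_\theta\|\hat\theta(y_1,\dots,y_L)-\theta\|_2^2,
\qquad
\Rt(\cC,s):=\inf_{\tilde\theta}\sup_{\theta\in\cC}\E\|\tilde\theta(\theta+sW)-\theta\|_2^2 ,
\]
where $W\sim\cN(0,I_n)$. These are the minimax risks of de-speckling and of denoising.

Malekian, Xing and Maleki asked which of the two problems is harder. They answered the question for smooth functions of one variable.

\begin{theorem}[\cite{MXM}]\label{thm:MXM}
Let $L=1$, $A_1=I_n$ and $f_i=f(i/n)$, where $f$ ranges over a $\beta$-H\"older ball on $[0,1]$ and takes values in $[\hh,1]$, with $0<\hh<1$. The minimax integrated squared error for $f$ is of order $\min\{1,(\max(1,\sigma^4)/n)^{2\beta/(2\beta+1)}\}$.
\end{theorem}

Jana \cite{Jana} extended the comparison, up to logarithmic factors, to compositions of smooth multivariate functions. For Gaussian matrices $A_\ell$, Xing, Jana and Maleki \cite{XJM}, following \cite{ZJM}, found the risk of the worst class with a given covering dimension. Liu et al.\ \cite{LYCM} added an unknown phase distortion. Chen et al.\ \cite{CYLJM} attained the rate of \cite{XJM} by a gradient method, under deterministic conditions: either $A_\ell$ is nearly a multiple of an isometry, or the covariance of $y_\ell$ is nearly a multiple of the identity. All these results concern particular families of classes. Their conditions on $A_\ell$ also leave out high-contrast images seen through the Fourier apertures used in practice \cite{CMJ1}.

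Two general theories bear on the question. Asymptotic equivalence gives a very strong comparison for variance and spectral density estimation, under smoothness assumptions \cite{GN,GNZ}. Metric entropy determines minimax rates for classes that are sufficiently rich or convex \cite{Birge,YB,Neykov}. Neither applies to an arbitrary class of images or an arbitrary prior. We therefore ask:
\begin{itemize}
\item Which additive noise problem corresponds to a given coherent imaging system?
\item Can the performance of any estimator in one problem be reproduced in the other, without assumptions on the structure of the image?
\end{itemize}

Our answer to the first question is the following. Define the positive semidefinite matrix
\begin{equation}\label{eq:J}
J:=\sum_{\ell=1}^L\Big(A_\ell^T(A_\ell A_\ell^T+\sigma^2I_m)^{+}A_\ell\Big)^{\odot2},
\end{equation}
where $\odot2$ squares each entry and $+$ denotes the pseudo-inverse. The \emph{additive counterpart} of \eqref{eq:model} at noise level $s$ is the linear model
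\begin{equation}\label{eq:twin}
\tilde y=J^{1/2}\theta+sW .
\end{equation}

\begin{remark}
The Fisher information of \eqref{eq:model} at the brightest image $\theta=\one$ is $J/2$. For direct observations, $A_\ell=I_n$, we have $J=L(1+\sigma^2)^{-2}I_n$, so \eqref{eq:twin} is ordinary denoising. For a Fourier aperture, $J$ is a convolution whose symbol is proportional to the autocorrelation of the aperture.
\end{remark}

\subsection{Notations}
We write $\|v\|_J^2=v^TJv$, and $\one$ for the vector of ones. The operator and Frobenius norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$, and $\Sym_r$ is the space of real symmetric $r\times r$ matrices. For matrices or kernels, $K\succeq K'$ means that $K-K'$ is positive semidefinite. Kullback--Leibler divergence is denoted by $\KL$ and mutual information by $\MI$. For a distribution $\rho$ on a finite set, $\rho[h]=\sum_\alpha\rho(\alpha)h(\alpha)$. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise, and $\asymp$ means equality up to constant factors. Throughout, $0<\hh<1$.

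\subsection{Organization of the paper}
Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:proofs} proves the theorems, after collecting the classical facts that we use. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:assumptions} explains the assumptions, and Appendix~\ref{app:cor} proves the corollaries.

\section{Main contributions}\label{sec:main}

Our main result compares whole risk functions. No signal class appears in it.

\begin{theorem}\label{thm:main}
The following hold for all $n,m,L,\sigma$ and $A_1,\dots,A_L$.
\begin{enumerate}
\item[(i)] \emph{(Upper bound.)} For every estimator $\tilde\theta$ in \eqref{eq:twin} with $s=10$, there is an estimator $\hat\theta$ in \eqref{eq:model} such that
\[
\E_\theta\|\hat\theta-\theta\|_J^2\le12\,\E_\theta\|\tilde\theta-\theta\|_J^2\qquad\text{for all }\theta\in[0,1]^n .
\]
\item[(ii)] \emph{(Lower bound.)} For every estimator $\hat\theta$ in \eqref{eq:model}, there is an estimator $\tilde\theta$ in \eqref{eq:twin} with $s=\hh^2/3$ such that
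\[
\E_\theta\|\tilde\theta-\theta\|_J^2\le12\,\E_\theta\|\hat\theta-\theta\|_J^2\qquad\text{for all }\theta\in[\hh^2,1]^n .
\]
\end{enumerate}
\end{theorem}

One estimator serves all images at once. Hence minimax risks over any class, Bayes risks under any prior, oracle inequalities and adaptive rates all pass between the two models.

The next theorem replaces $\|\cdot\|_J$ by the Euclidean norm and \eqref{eq:twin} by ordinary denoising. It requires the two norms to be roughly comparable on differences of images from the class.

\begin{theorem}\label{thm:l2}
Let $\cC\subset[0,1]^n$ be partitioned into $N$ cells. Suppose that $s>0$, $\gamma\ge1$ and $\varepsilon,\eta\ge0$ satisfy
\begin{align}
\|\theta-\theta'\|_2^2&\le s^2\|\theta-\theta'\|_J^2+\varepsilon^2&&\text{for all }\theta,\theta'\in\cC,\label{eq:isoA}\\
s^2\|\theta-\theta'\|_J^2&\le\gamma\|\theta-\theta'\|_2^2+\eta^2&&\text{for all }\theta,\theta'\text{ in the same cell}.\label{eq:isoB}
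\end{align}
Then
\[
R(\cC)\le12\gamma\,\Rt(\cC,10s)+2\varepsilon^2+6\eta^2+192s^2\log N .
\]
If moreover $\cC\subset[\hh^2,1]^n$, then
\[
12\,R(\cC)\ge\Rt\Big(\cC,\frac{\hh^2s}{6\sqrt\gamma}\Big)-\eta^2-s^2\log N .
\]
\end{theorem}

The proof again converts estimators and compares their risks at each $\theta\in\cC$. We now apply these comparisons to three kinds of system. The first is the one in Theorem~\ref{thm:MXM}, and we state the result for the amplitude $f$, as is done there.

\begin{corollary}[Direct observations]\label{cor:direct}
Let $A_\ell=I_n$ and $s=(1+\sigma^2)/\sqrt L$. For every set $\mathcal F\subset[\hh,1]^n$,
\[
\frac1{12}\Rt\Big(\mathcal F,\frac{\hh^2s}6\Big)\le\inf_{\hat f}\sup_{f\in\mathcal F}\E_f\|\hat f-f\|_2^2\le\frac{12}{\hh^2}\Rt\Big(\mathcal F,\frac{5s}\hh\Big).
\]
\end{corollary}

For the second, index the pixels by $\mathbb Z_{n_0}^d$, so that $n=n_0^d$. An \emph{aperture} is a set $S=-S$ of $m$ frequencies. Its forward operator has orthonormal rows that span the real images with spectrum in $S$. Let $\Pi$ be the orthogonal projection onto the frequencies $\nu$ with $|S\cap(S+\nu)|\ge m/2$.

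\begin{corollary}[Fourier apertures]\label{cor:aperture}
Let every $A_\ell$ be the operator of an aperture $S$, and let $s^2=2n(1+\sigma^2)^2/(mL)$. For every $\cC\subset[\hh^2,1]^n$,
\[
\frac1{12}\Rt\Big(\cC,\frac{\hh^2s}9\Big)\le R(\cC)\le24\,\Rt(\cC,10s)+8\sup_{\theta\in\cC}\|\theta-\Pi\theta\|_2^2 .
\]
In particular, let $S$ be a centered ball with radius in $[1,n_0/8]$. Let $\cC$ consist of the samples of the functions in a periodic $\beta$-H\"older ball on $[0,1]^d$ that take values in $[\hh^2,1]$. Then, with constants depending only on $d$, $\hh$ and the H\"older ball,
\begin{equation}\label{eq:holder}
\frac{R(\cC)}n\asymp\min\Big\{1,\ \Big(\frac{\max(1,\sigma^4)}{mL}\Big)^{\frac{2\beta}{2\beta+d}}+m^{-2\beta/d}\Big\}.
\end{equation}
\end{corollary}

\begin{corollary}[Gaussian sensing matrices]\label{cor:gauss}
Let each $A_\ell$ have independent $\cN(0,1)$ entries, the matrices being equal or independent. Let $m\ge C\sqrt n$ and $s^2=\max(\sigma^4,m^2,n^2)/(m^2L)$. With probability at least $1-CLe^{-c\sqrt n}$ over the matrices, every $\cC\subset[\hh^2,1]^n$ satisfies
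\[
\frac1{12}\Rt(\cC,c\hh^2s)-Cs^2\log(2nL)\le R(\cC)\le C\Rt(\cC,Cs)+Cs^2\log(2nL).
\]
\end{corollary}

These statements compare with earlier work as follows.
\begin{enumerate}
\item \emph{Direct observations.} Up to constants, the only effect of speckle is to change the noise level from $\sigma/\sqrt L$ to $(1+\sigma^2)/\sqrt L$. This explains the factor $\max(1,\sigma^4)$ in Theorem~\ref{thm:MXM}, and it removes the logarithms from the comparison in \cite{Jana}. It applies equally to images of bounded variation, images with edges, and ranges of neural networks, even when the denoising risk is not known.

\item \emph{Apertures.} For any class whose detail lies in the range of $\Pi$, an aperture with $m$ frequencies is worth $mL$ direct samples. In \eqref{eq:holder}, further looks stop helping once the diffraction term $m^{-2\beta/d}$ dominates. For $d=L=1$ and bounded $\sigma$, \eqref{eq:holder} is the classical rate of spectral density estimation; compare \cite{GNZ}.

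\item \emph{Gaussian matrices.} For classes of covering dimension $k$, the bound in \cite{XJM,CYLJM} is $s^2k\log n$, and the lower bound of \cite{XJM} shows that some such class attains it. Corollary~\ref{cor:gauss} gives the risk of each individual class, up to the cost of $\log(2nL)$ parameters. Remark~\ref{rem:smallm} extends it to the values $m<C\sqrt n$ treated in \cite{CYLJM}.
\end{enumerate}

We finally ask whether the factor $12$ can be removed, and whether quantities other than the image can be estimated. The answer depends on the number of looks. Say that a system has \emph{coupling size} at most $b$ if $A_1=\dots=A_L=A$ and the rows of $A$ can be split into groups of size at most $b$, so that no column has nonzero entries in two groups. Direct observations have $b=1$, and one can always take $b=m$. For $L\ge b$ put
\[
L_b:=\big(L(L-1)\cdots(L-b+1)\big)^{1/b}.
\]
Since $L_b\ge(L!)^{1/L}$, we have $L/e\le L_b\le L$.

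\begin{theorem}\label{thm:exact}
Suppose that the coupling size is at most $b$ and that $L\ge b$. Consider \eqref{eq:twin} with
\[
s^2=2L/L_b\in[2,2e].
\]
Let $\tilde g:\R^n\to\R$ satisfy $\E\,\tilde g(\mu+sW)^2<\infty$ for all $\mu\in\R^n$. Then there is a statistic $\hat g$ in \eqref{eq:model} such that
\[
\E_\theta\,\hat g=\E_\theta\,\tilde g(\tilde y)\quad\text{and}\quad\Var_\theta\hat g\le\Var_\theta\tilde g(\tilde y)\qquad\text{for all }\theta\in(0,1]^n .
\]
\end{theorem}

Applied coordinatewise, the theorem transfers estimators of any vector-valued function of the image, with no increase in mean squared error. For direct observations it holds with a single look. Thus, for quadratic loss, speckle is never harder than additive Gaussian noise of variance $2(1+\sigma^2)^2/L$ on the intensity. Both the noise level and the condition $L\ge b$ are sharp.

\begin{theorem}\label{thm:sharp}
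Fix $b,L\ge1$ and $\sigma\ge0$.
\begin{enumerate}
\item[(i)] If $L\ge b$, there is a system of coupling size $b$ for which the conclusion of Theorem~\ref{thm:exact} fails whenever $0<s^2<2L/L_b$.
\item[(ii)] Let $L<b$, and fix any $s>0$. For all large $n$ there are a system of coupling size $b$ and a class $\cC\subset[1/2,1]^n$ with $R(\cC)\ge n/40$, while some estimator in \eqref{eq:twin} satisfies $\sup_{\theta\in\cC}\E_\theta\|\tilde\theta-\theta\|_2^2\le C_{b,L,\sigma,s}\log n$.
\end{enumerate}
\end{theorem}

Part (ii) also shows that the norm $\|\cdot\|_J$ in Theorem~\ref{thm:main} cannot be replaced by the Euclidean norm without some hypothesis such as those of Theorem~\ref{thm:l2}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use the Gibbs variational formula: for a distribution $\pi$ on a finite set,
\begin{equation}\label{eq:gibbs}
\log\pi[e^h]=\max_\rho\big\{\rho[h]-\KL(\rho\|\pi)\big\}.
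\end{equation}
Jensen's inequality for the log-sum-exp function gives, for any finite mixture,
\begin{equation}\label{eq:mix}
\KL\Big(Q\,\Big\|\sum_jp_jQ_j\Big)\le-\log\sum_jp_je^{-\KL(Q\|Q_j)} .
\end{equation}
If $\theta\sim\pi$ and $Z\sim Q_\theta$, a \emph{posterior draw} $\theta'$ is a conditionally independent copy of $\theta$ given $Z$. For any vector-valued map $\Phi$ and any estimator $\hat\Phi(Z)$,
\begin{equation}\label{eq:draw}
\E\|\Phi(\theta')-\Phi(\theta)\|_2^2=2\,\E\big\|\E[\Phi(\theta)\mid Z]-\Phi(\theta)\big\|_2^2\le2\,\E\|\hat\Phi-\Phi(\theta)\|_2^2 .
\end{equation}

The following form of the minimax theorem is standard.

\begin{lemma}\label{lem:minimax}
Let $(P_\theta)_{\theta\in\cC}$ be dominated by a probability measure $P_*$. Let $\Phi:\cC\to\R^n$ be bounded and $r:\cC\to[0,\infty]$. Suppose that for each finitely supported prior $\pi$, some randomized estimator of $\Phi(\theta)$ has Bayes mean squared error at most $\pi[r]$. Then there is one estimator with $\E_\theta\|\hat\Phi-\Phi(\theta)\|_2^2\le r(\theta)$ for all $\theta\in\cC$.
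\end{lemma}

\begin{proof}
Discard the points where $r=\infty$. Fix a closed ball containing $\Phi(\cC)$. Averaging out the randomization and projecting onto this ball do not increase the risk. The estimators with values in the ball form a convex, weakly compact subset of $L^2(P_*;\R^n)$. On this set each risk is convex and strongly continuous, hence weakly lower semicontinuous. Apply Fan's minimax theorem \cite{Fan} to the Bayes risk minus $\pi[r]$.
\end{proof}

For a polynomial $p$ on $\Sym_r$, let $p(\partial)$ be the differential operator in $X$ with $p(\partial)e^{\tr XH}=p(H)e^{\tr XH}$. The Fischer inner product is $\langle p,p'\rangle=(p(\partial)p')(0)$.

\begin{lemma}[Faraut and Kor\'anyi \cite{FK}]\label{lem:FK}
The polynomials on $\Sym_r$ are the orthogonal sum of spaces $\mathcal P_{\mathbf k}$, indexed by integers $k_1\ge\dots\ge k_r\ge0$. Elements of $\mathcal P_{\mathbf k}$ are homogeneous of degree $|\mathbf k|=\sum_ik_i$, and $\mathcal P_{(1,\dots,1)}$ is spanned by the determinant. Let $K_{\mathbf k}\succeq0$ be the reproducing kernel of $\mathcal P_{\mathbf k}$. For $\|X\|,\|X'\|<1$ and real $a,\nu$,
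\[
e^{a\tr XX'}=\sum_{\mathbf k}a^{|\mathbf k|}K_{\mathbf k}(X,X'),\qquad
\det(I-XX')^{-\nu}=\sum_{\mathbf k}(\nu)_{\mathbf k}K_{\mathbf k}(X,X'),
\]
where $(\nu)_{\mathbf k}=\prod_{i=1}^r\prod_{j=1}^{k_i}\big(\nu-\frac{i-1}2+j-1\big)$.
\end{lemma}

By the Schur product theorem, inequalities $K\succeq K'\succeq0$ between kernels may be multiplied together and exponentiated.

\subsection{Auxiliary lemmas}

We first compare two abstract experiments. Fix a map $\Phi$ from the parameter set to $\R^n$ and a finitely supported prior $\pi$. Define
\[
q_\theta(\alpha):=\|\Phi(\alpha)-\Phi(\theta)\|_2^2,\qquad
\psi_\theta(\lambda):=-\log\pi[e^{-\lambda q_\theta}],\qquad
\Psi(\lambda):=\sum_\theta\pi(\theta)\psi_\theta(\lambda).
\]
The function $\Psi$ does not depend on the experiment. We will bound the risk in one experiment from above, and the risk in the other from below, by the same increment $\Psi(6\lambda)-\Psi(\lambda)$.

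Haussler and Opper \cite{HO} used $\Psi$ to bound mutual information, and its increments occur in Catoni's localized bounds \cite{Catoni}. The estimator below is built from pairwise tests, like the $\rho$-posteriors of Baraud and Birg\'e \cite{BB}. Khribch and Alquier \cite{KA} use a saddle-point objective of the same form.

\begin{definition}
An experiment $(P_\theta)$ \emph{resolves $\Phi$ at level $\lambda>0$} if there are statistics $T_w$, $w\in\R^n$, with $T_{-w}=-T_w$ and
\[
\E_\theta\exp\big(T_w-\langle w,\Phi(\theta)\rangle\big)\le\exp\Big(\frac{\|w\|_2^2}{64\lambda}\Big)\qquad\text{for all }\theta,w .
\]
\end{definition}

The statistics need not be linear in $w$. The observation $\tilde y=\Phi(\theta)+sW$ resolves $\Phi$ at every level $\lambda\le1/(32s^2)$, with $T_w=\langle w,\tilde y\rangle$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $(P_\theta)$ resolve $\Phi$ at level $\lambda$, and let $(Q_\theta)$ be any experiment. Let $\theta\sim\pi$ and $Z\sim Q_\theta$, and let $\theta'$ be a posterior draw given $Z$. There is a randomized estimator $\hat\theta$ in $(P_\theta)$, with values in the support of $\pi$, such that
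\[
\E\,q_\theta(\hat\theta)\le6\,\E\,q_\theta(\theta')+\frac{\MI(\theta;Z)-\Psi(\lambda)}\lambda .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: pairwise tests.} For $\alpha,\alpha'$ in the support of $\pi$, put
\[
U(\alpha,\alpha'):=T_w-\tfrac12\langle w,\Phi(\alpha)+\Phi(\alpha')\rangle,\qquad w=8\lambda\big(\Phi(\alpha)-\Phi(\alpha')\big).
\]
Then $U$ is antisymmetric, and
\begin{equation}\label{eq:U}
\log\E_\theta e^{U(\alpha,\alpha')}\le4\lambda\big(q_\theta(\alpha')-q_\theta(\alpha)\big)+\lambda q_\alpha(\alpha')\le-2\lambda q_\theta(\alpha)+6\lambda q_\theta(\alpha'),
\end{equation}
because $q_\alpha(\alpha')\le2q_\theta(\alpha)+2q_\theta(\alpha')$.

\emph{Step 2: the estimator.} For distributions $\rho,\rho'$ on the support of $\pi$, let
\[
\Gamma(\rho,\rho'):=\sum_{\alpha,\alpha'}\rho(\alpha)\rho'(\alpha')U(\alpha,\alpha')-\KL(\rho\|\pi)+\KL(\rho'\|\pi).
\]
This function is continuous, concave in $\rho$, convex in $\rho'$, and zero when $\rho=\rho'$. Hence $\max_\rho\min_{\rho'}\Gamma=\min_{\rho'}\max_\rho\Gamma\ge0$. The function $\min_{\rho'}\Gamma(\cdot,\rho')$ is strictly concave. Its maximizer $\hat\rho$ is therefore unique and depends continuously on $U$, so it is a statistic. It satisfies
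\begin{equation}\label{eq:game}
\Gamma(\hat\rho,\rho')\ge0\qquad\text{for every }\rho'.
\end{equation}
We draw $\hat\theta$ from $\hat\rho$.

\emph{Step 3: its risk.} Fix $\theta$ and take $\rho'\propto\pi e^{-6\lambda q_\theta}$, so that $\KL(\rho'\|\pi)+6\lambda\rho'[q_\theta]=\psi_\theta(6\lambda)$. Put
\[
\bar U(\alpha):=\sum_{\alpha'}\rho'(\alpha')\big(U(\alpha,\alpha')-6\lambda q_\theta(\alpha')\big).
\]
By \eqref{eq:U} and Jensen's inequality, $\E_\theta e^{\bar U(\alpha)}\le e^{-2\lambda q_\theta(\alpha)}$. Inequality \eqref{eq:game} reads
\[
0\le\hat\rho[\bar U]-\KL(\hat\rho\|\pi)+\psi_\theta(6\lambda).
\]
Add $\lambda\hat\rho[q_\theta]$ to both sides and apply \eqref{eq:gibbs} to get
\[
\lambda\hat\rho[q_\theta]\le\log\pi\big[e^{\bar U+\lambda q_\theta}\big]+\psi_\theta(6\lambda).
\]
By Jensen's inequality, the $P_\theta$-expectation of the logarithm is at most $\log\pi[e^{-\lambda q_\theta}]=-\psi_\theta(\lambda)$. Averaging over $\theta\sim\pi$ gives
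\begin{equation}\label{eq:up}
\lambda\,\E\,q_\theta(\hat\theta)\le\Psi(6\lambda)-\Psi(\lambda).
\end{equation}

\emph{Step 4: the second experiment.} Let $\rho_\theta$ be the conditional law of $\theta'$ given $\theta$. By \eqref{eq:gibbs}, $\psi_\theta(6\lambda)\le6\lambda\rho_\theta[q_\theta]+\KL(\rho_\theta\|\pi)$. Since $\theta'$ has law $\pi$, the last term averages to $\MI(\theta;\theta')$, which is at most $\MI(\theta;Z)$. Thus
\[
\Psi(6\lambda)\le6\lambda\,\E\,q_\theta(\theta')+\MI(\theta;Z).
\]
Substituting this in \eqref{eq:up} proves the lemma.
\end{proof}

The next lemma controls the last term. Part (a) is the bound of \cite{HO}.

\begin{lemma}\label{lem:info}
Let $\theta\sim\pi$, $Z\sim Q_\theta$ and $t\ge0$.
\begin{enumerate}
\item[(a)] If $\KL(Q_\theta\|Q_\alpha)\le\lambda q_\theta(\alpha)+t$ on the support of $\pi$, then $\MI(\theta;Z)\le\Psi(\lambda)+t$.
\item[(b)] If the support is split into at most $N$ cells and $\KL(Q_\theta\|Q_\alpha)\le\frac\lambda4q_\theta(\alpha)+t$ within each cell, then $\MI(\theta;Z)\le\Psi(\lambda)+t+\log N$.
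\end{enumerate}
\end{lemma}

\begin{proof}
For any distribution $\bar Q$ we have $\MI(\theta;Z)\le\sum_\theta\pi(\theta)\KL(Q_\theta\|\bar Q)$. For (a), take $\bar Q=\sum_\alpha\pi(\alpha)Q_\alpha$ and apply \eqref{eq:mix}.

For (b), we may assume that there are exactly $N$ nonempty cells. Let $\alpha_j$ minimize $q_\alpha$ over cell $j$. If $\theta$ lies in cell $j$, the triangle inequality gives $q_\theta(\alpha_j)\le4q_\theta(\alpha)$. Take $\bar Q=N^{-1}\sum_j\sum_\alpha\pi(\alpha)Q_{\alpha_j}$. Keeping in \eqref{eq:mix} only the terms from the cell of $\theta$, we get $\KL(Q_\theta\|\bar Q)\le\log N+t+\psi_\theta(\lambda)$.
\end{proof}

We now turn to speckle. Let $\Sigma_\ell=A_\ell A_\ell^T+\sigma^2I_m$. The vector $y_\ell$ lies in the range of $\Sigma_\ell$, and we invert $\Sigma_\ell$ on that range. Put $B_\ell=\Sigma_\ell^{-1/2}A_\ell$ and $x_\ell=\Sigma_\ell^{-1/2}y_\ell$. The data are equivalent to $x=(x_1,\dots,x_L)\sim\cN(0,V(\theta))$, where
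\begin{equation}\label{eq:V}
V(\theta)=V(0)+D(\theta),\qquad D(v):=\bigoplus_{\ell=1}^LB_\ell\diag(v)B_\ell^T,\qquad V(0)\succeq0,\qquad V(\one)=I .
\end{equation}
By \eqref{eq:J},
\begin{equation}\label{eq:DJ}
\tr\big(D(u)D(v)\big)=\sum_\ell\sum_{i,j}u_iv_j(B_\ell^TB_\ell)_{ij}^2=u^TJv .
\end{equation}
We have $0\preceq V(\theta)\preceq I$ on $[0,1]^n$, and $V(\theta)\succeq\hh^2I$ on $[\hh^2,1]^n$. The range of $V(\theta)$ depends only on which entries of $\theta$ vanish. The speckle experiment is therefore dominated, and Lemma~\ref{lem:minimax} applies to it.

\begin{lemma}\label{lem:resolve}
On $[0,1]^n$, the model \eqref{eq:model} resolves $\Phi(\theta)=J^{1/2}\theta$ at level $1/192$.
\end{lemma}

\begin{proof}
Given $w$, let $H=D((J^{1/2})^+w)$. By \eqref{eq:DJ}, $\|H\|_F\le\|w\|_2$ and $\tr(HD(\theta))=\langle w,J^{1/2}\theta\rangle$. Let $H'$ be obtained by clipping the eigenvalues $h_j$ of $H$ to $[-1/4,1/4]$, and set
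\[
T_w:=x^TH'x-\tr(HV(0)).
\]
This is odd in $w$. Writing $V=V(\theta)$, we have
\[
T_w-\langle w,J^{1/2}\theta\rangle=\big(x^TH'x-\tr(H'V)\big)+\tr\big((H'-H)V\big).
\]
Since $\|V\|\le1$, the second term is at most $\sum_j(|h_j|-1/4)_+\le\sum_jh_j^2\le\|w\|_2^2$. The eigenvalues $\mu_j$ of $V^{1/2}H'V^{1/2}$ satisfy $|\mu_j|\le1/4$ and $\sum_j\mu_j^2\le\|w\|_2^2$. Hence
\[
\log\E_\theta e^{x^TH'x-\tr(H'V)}=\sum_j\Big(-\tfrac12\log(1-2\mu_j)-\mu_j\Big)\le2\sum_j\mu_j^2\le2\|w\|_2^2 .
\]
The two bounds add up to $3\|w\|_2^2$, which equals $\|w\|_2^2/(64\lambda)$ for $\lambda=1/192$.
\end{proof}

\begin{lemma}\label{lem:KL}
For $\theta,\alpha\in[\hh^2,1]^n$, the Kullback--Leibler divergence between the laws of \eqref{eq:model} at $\theta$ and $\alpha$ is at most $\|\theta-\alpha\|_J^2/(4\hh^4)$.
\end{lemma}

\begin{proof}
Let $\Delta=D(\theta-\alpha)$ and $V_t=V(\alpha)+t\Delta$, so that $V_t\succeq\hh^2I$ for $t\in[0,1]$. The divergence equals $\phi(1)-\phi(0)-\phi'(0)$, where $\phi(t)=-\frac12\log\det V_t$. We have $\phi''(t)=\frac12\|V_t^{-1/2}\Delta V_t^{-1/2}\|_F^2\le\|\Delta\|_F^2/(2\hh^4)$. Taylor's formula and \eqref{eq:DJ} finish the proof.
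\end{proof}

\subsection{Proof of the lower bounds of Theorems \ref{thm:main} and \ref{thm:l2}}

In this subsection $(Q_\theta)$ is the speckle model and $(P_\theta)$ is the additive one.

For Theorem~\ref{thm:main}(ii), let $r(\theta)=\E_\theta\|\hat\theta-\theta\|_J^2$. Take $\Phi(\theta)=J^{1/2}\theta$ and $\lambda=1/(4\hh^4)$. For $s=\hh^2/3$ we have $\lambda\le1/(32s^2)$, so \eqref{eq:twin} resolves $\Phi$ at level $\lambda$. Let $\pi$ be a finitely supported prior on $[\hh^2,1]^n$. Lemmas~\ref{lem:KL} and~\ref{lem:info}(a) give $\MI(\theta;Z)\le\Psi(\lambda)$. By Lemma~\ref{lem:compare} and \eqref{eq:draw}, the Bayes risk for $\Phi$ in \eqref{eq:twin} is at most $12\pi[r]$. Lemma~\ref{lem:minimax} now gives one estimator $\tilde\Phi$ with risk at most $12r(\theta)$ at every $\theta$. Take $\tilde\theta=(J^{1/2})^+\tilde\Phi$, for which $\|\tilde\theta-\theta\|_J\le\|\tilde\Phi-\Phi(\theta)\|_2$.

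For Theorem~\ref{thm:l2}, let $r(\theta)=\E_\theta\|\hat\theta-\theta\|_2^2$ for an arbitrary estimator in \eqref{eq:model}. Take $\Phi(\theta)=\theta$ and $\lambda=\gamma/(\hh^4s^2)$. Denoising at level $\hh^2s/(6\sqrt\gamma)$ resolves $\Phi$ at level $\lambda$. By Lemma~\ref{lem:KL} and \eqref{eq:isoB}, Lemma~\ref{lem:info}(b) applies with $t=\eta^2/(4\hh^4s^2)$. So, for every finitely supported prior on $\cC$, the Bayes risk of denoising is at most
\[
12\pi[r]+\frac{t+\log N}\lambda\le12\pi[r]+\eta^2+s^2\log N .
\]
Lemma~\ref{lem:minimax} completes the proof. \qed

\subsection{Proof of the upper bounds of Theorems \ref{thm:main} and \ref{thm:l2}}

Now $(P_\theta)$ is the speckle model, $\Phi(\theta)=J^{1/2}\theta$ and $\lambda=1/192$, as in Lemma~\ref{lem:resolve}.

For Theorem~\ref{thm:main}(i), let $(Q_\theta)$ be \eqref{eq:twin} with $s=10$, and let $r(\theta)=\E_\theta\|\tilde\theta-\theta\|_J^2$. Here $\KL(Q_\theta\|Q_\alpha)=q_\theta(\alpha)/200\le\lambda q_\theta(\alpha)$. By Lemmas~\ref{lem:compare} and~\ref{lem:info}(a) and by \eqref{eq:draw}, the Bayes risk for $\Phi$ under speckle is at most $12\pi[r]$, for every finitely supported $\pi$ on $[0,1]^n$. Apply Lemma~\ref{lem:minimax} and multiply the resulting estimator by $(J^{1/2})^+$.

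For Theorem~\ref{thm:l2}, let $r$ be the Euclidean risk of any denoiser at level $10s$, and let $\pi$ be a finitely supported prior on $\cC$. Let $Z$ consist of $\theta+10sW$ and the index of the cell containing $\theta$. By \eqref{eq:isoA}, the divergence between the laws of $\theta+10sW$ and $\alpha+10sW$ is at most $\lambda q_\theta(\alpha)+\lambda\varepsilon^2/s^2$. Lemma~\ref{lem:info}(a) and the chain rule give
\[
\MI(\theta;Z)\le\Psi(\lambda)+\lambda\varepsilon^2/s^2+\log N .
\]
A posterior draw $\theta'$ lies in the same cell as $\theta$. So \eqref{eq:isoB} and \eqref{eq:draw} give $s^2\E\,q_\theta(\theta')\le2\gamma\pi[r]+\eta^2$. The estimator of Lemma~\ref{lem:compare} takes values in $\cC$, and therefore \eqref{eq:isoA} yields
\[
\E\|\hat\theta-\theta\|_2^2\le\varepsilon^2+s^2\E\,q_\theta(\hat\theta)\le12\gamma\pi[r]+2\varepsilon^2+6\eta^2+192s^2\log N .
\]
Lemma~\ref{lem:minimax} completes the proof. \qed

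\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

We construct a locally best unbiased estimator at each covariance matrix, by Barankin's method \cite{Barankin}. Completeness then shows that all these estimators coincide. For $b=1$, the kernel inequality in Step 2 compares Laguerre and Hermite expansions \cite{Morris}. Kunisky \cite{Kunisky} used a related comparison to order exponential families for low-degree testing.

\emph{Step 1: enlarging the model.} Let $\mathcal S$ be the space of symmetric matrices that are block diagonal along the groups of rows. The whitened looks are independent with law $\cN(0,V_1(\theta))$, where $V_1(\theta)=V_1(0)+D_1(\theta)\in\mathcal S$ is the one-look version of \eqref{eq:V}. For $\theta\in(0,1]^n$ we have $0\prec V_1(\theta)\preceq I$.

By \eqref{eq:DJ}, $\|J^{1/2}v\|_2^2=L\|D_1(v)\|_F^2$. So we can define a linear map $O:\mathcal S\to\R^n$ by $OD_1(v)=J^{1/2}v$, with $O=0$ on the orthogonal complement of the range of $D_1$. It satisfies $\|O\Delta\|_2^2\le L\|\Delta\|_F^2$. For all $V\in\mathcal S$ put
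\[
\mu(V)=O(V-V_1(0)),\qquad G(V)=\E\,\tilde g(\mu(V)+sW),\qquad M(V)=\E\,\tilde g(\mu(V)+sW)^2 .
\]
Let $\E_V$ denote expectation for $L$ independent samples from $\cN(0,V)$. Since $\mu(V_1(\theta))=J^{1/2}\theta$, it suffices to find a statistic $\hat g$ with
\begin{equation}\label{eq:goal}
\E_V\hat g=G(V),\qquad\E_V\hat g^2\le M(V)\qquad\text{for all }V\in\mathcal S\text{ with }0\prec V\preceq I .
\end{equation}

\emph{Step 2: a kernel inequality.} Fix such a $V$. For $\Delta\in\mathcal S$ write $\bar\Delta=V^{-1/2}\Delta V^{-1/2}$, and let $\mathcal U_V=\{V+\Delta:\|\bar\Delta\|<1\}$. For $V+\Delta\in\mathcal U_V$, let $\Lambda_\Delta$ be the likelihood ratio of the $L$ samples at $V+\Delta$ against $V$. Let $\tilde\Lambda_\Delta$ be the likelihood ratio of $\mu(V+\Delta)+sW$ against $\mu(V)+sW$. Gaussian integration under the two laws at $V$ gives
\begin{equation}\label{eq:kernels}
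\E_V[\Lambda_\Delta\Lambda_{\Delta'}]=\det(I-\bar\Delta\bar\Delta')^{-L/2},\qquad
\E[\tilde\Lambda_\Delta\tilde\Lambda_{\Delta'}]=e^{\langle O\Delta,O\Delta'\rangle/s^2}.
\end{equation}

Let $a=L/s^2=L_b/2$, and apply Lemma~\ref{lem:FK} to a block of size $r\le b$. In the product defining $(L/2)_{\mathbf k}$, the factors with a fixed $j$ have $i=1,\dots,h$ for some $h\le b$. Their product is at least $\prod_{i=1}^h(L-i+1)/2$. This is at least $a^h$, because the geometric mean of the first $h$ terms of a decreasing positive sequence decreases with $h$. Hence $(L/2)_{\mathbf k}\ge a^{|\mathbf k|}$ for every $\mathbf k$. Multiplying over the blocks gives the first of the kernel inequalities
\begin{equation}\label{eq:dom}
\det(I-\bar\Delta\bar\Delta')^{-L/2}\ \succeq\ e^{a\tr\bar\Delta\bar\Delta'}\ \succeq\ e^{\langle O\Delta,O\Delta'\rangle/s^2}.
\end{equation}
The second follows from $\|O\Delta\|_2^2/s^2\le a\|\Delta\|_F^2\le a\|\bar\Delta\|_F^2$, where we used $V\preceq I$.

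\emph{Step 3: a local estimator.} We have $G(V+\Delta)=\E[\tilde g\tilde\Lambda_\Delta]$. By the Cauchy--Schwarz inequality, \eqref{eq:kernels} and \eqref{eq:dom}, every finite linear combination satisfies
\[
\Big(\sum_jc_jG(V+\Delta_j)\Big)^2\le M(V)\,\E\Big(\sum_jc_j\tilde\Lambda_{\Delta_j}\Big)^2\le M(V)\,\E_V\Big(\sum_jc_j\Lambda_{\Delta_j}\Big)^2 .
\]
So $\Lambda_\Delta\mapsto G(V+\Delta)$ extends to a linear functional of norm at most $\sqrt{M(V)}$ on the closed span of the $\Lambda_\Delta$ in $L^2$. The Riesz representation theorem gives an element $g_V$ of this span with
\[
\E_Vg_V^2\le M(V),\qquad\E_{V'}g_V=G(V')\quad\text{for all }V'\in\mathcal U_V .
\]

\emph{Step 4: one estimator for all $V$.} Each $\Lambda_\Delta$, and hence $g_V$, is a function of the projection of $\sum_\ell x_\ell x_\ell^T$ onto $\mathcal S$. This is the canonical statistic of an exponential family with natural parameter $-V^{-1}/2\in\mathcal S$. It is therefore complete when the covariance ranges over any nonempty open set of positive definite matrices in $\mathcal S$ \cite[Theorem 4.3.1]{LR}.

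If $V'\in\mathcal U_V$ and $V'\preceq I$, then $g_V$ and $g_{V'}$ have the same mean on the nonempty open set $\mathcal U_V\cap\mathcal U_{V'}$. So they agree almost everywhere. The set $\{V\in\mathcal S:0\prec V\preceq I\}$ is connected, so $g_V=g_I$ almost everywhere for each $V$ in it. Thus $\hat g=g_I$ satisfies \eqref{eq:goal}. \qed

\begin{remark}
With one block and $O=\sqrt L\,\mathrm{Id}$, the proof gives a statement about covariance estimation. For quadratic loss and $0\prec V\preceq I_b$, any function of $V$ can be estimated from $L\ge b$ samples at least as well as from $V+\sqrt{2/L_b}\,W$, where $W$ is standard Gaussian in $\Sym_b$. In contrast, Wishart and Gaussian matrices with matched first two moments are close in total variation only when $L\gg b^3$ \cite{BDER}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $p=b(b+1)/2$, and let $A_0\in\R^{b\times p}$ have columns $e_i$ and $e_i+e_j$ for $i<j$. The outer products of these columns form a basis of $\Sym_b$. So, for the system $A_0$, the map $\vartheta\mapsto V_1(\vartheta)$ is an affine bijection from $\R^p$ to $\Sym_b$, and the matrix \eqref{eq:J} is invertible. Both parts of the proof use the operator $\mathcal D=\det(\partial)$.

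\medskip
\emph{Proof of (i).} Use the system $A_0$ and the notation of Section~\ref{sec:exact} at $V=I$, now with arbitrary $s>0$ and $a=L/s^2$. Here $\|O\Delta\|_2^2=L\|\Delta\|_F^2$, so the second kernel in \eqref{eq:kernels} is $e^{a\tr\Delta\Delta'}$. Define the polynomial statistics
\[
\tilde g=\mathcal D\tilde\Lambda_\Delta\big|_{\Delta=0},\qquad u=\mathcal D\Lambda_\Delta\big|_{\Delta=0},
\]
and let $\kappa=\langle\det,\det\rangle>0$. Differentiating \eqref{eq:kernels} shows that $\tilde g$ has mean $a^b\det\Delta$ at $I+\Delta$, and variance $a^b\kappa$ at $I$. In the expansion of Lemma~\ref{lem:FK}, only the term $\mathbf k=(1,\dots,1)$ survives $\mathcal D$ at the origin, and its kernel is $\det\Delta\det\Delta'/\kappa$. Hence $\E_Iu^2=(L_b/2)^b\kappa$.

Suppose that $\hat g$ satisfies the conclusion of Theorem~\ref{thm:exact} for this $\tilde g$. Then $\E_I\hat g^2\le a^b\kappa$, so $\hat g$ is integrable throughout $\mathcal U_I$. As in any exponential family, its mean is analytic there and can be differentiated under the integral. The mean equals $a^b\det\Delta$ on an open subset of $\mathcal U_I$, and hence on all of it. Applying $\mathcal D$ at $\Delta=0$ gives
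\[
a^b\kappa=\E_I[\hat gu]\le\sqrt{a^b\kappa}\,\sqrt{(L_b/2)^b\kappa}.
\]
Thus $a\le L_b/2$, that is, $s^2\ge2L/L_b$.

\medskip
\emph{Proof of (ii).} We first construct two priors on one block that $L$ looks cannot distinguish. Let $\varphi\not\equiv0$ be smooth, with compact support in the open set $V_1((1/2,1)^p)$. Taking Fourier transforms shows that $\mathcal D\varphi\not\equiv0$. The characteristic function of $L$ samples from $\cN(0,V)$ at $T\in\R^{b\times L}$ is $e^{-\tr(VTT^T)/2}$. Integration by parts gives
\[
\int\mathcal D\varphi(V)\,e^{-\tr(VTT^T)/2}\,dV=\det(TT^T/2)\int\varphi(V)\,e^{-\tr(VTT^T)/2}\,dV=0,
\]
since $TT^T$ has rank at most $L<b$. The case $T=0$ shows that the positive and negative parts of $\mathcal D\varphi$ have equal mass. After normalization they define two different priors $\pi_0,\pi_1$ on $(1/2,1)^p$ under which the speckle data have the same law.

In the additive counterpart of $A_0$ the two priors give different laws, because Gaussian convolution is injective. So there is an event $E$ whose probability $\chi(\vartheta)$ satisfies
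\[
\chi_1-\chi_0=4\delta>0,\qquad\text{where }\chi_i:=\int\chi\,d\pi_i .
\]

Let $k=\lceil\delta^{-2}\log n\rceil$. Let $A$ consist of $k$ diagonal copies of $A_0$, followed by $n-kp$ zero columns. Put $t_0=1/2$, $t_1=1$ and $\cC=\cC_0\cup\cC_1$, where
\[
\cC_i:=\Big\{(\vartheta_1,\dots,\vartheta_k,t_i\one):\ \vartheta_j\in[1/2,1]^p,\ \Big|\frac1k\sum_j\chi(\vartheta_j)-\chi_i\Big|\le\delta\Big\}.
\]

In \eqref{eq:twin} the $k$ blocks are independent. Compare the fraction of blocks in which $E$ occurs with $(\chi_0+\chi_1)/2$. By Hoeffding's inequality, this identifies $i$ with probability at least $1-2n^{-2}$ at every point of $\cC$. Estimating every pixel by the selected value $t_i$ gives risk at most $kp+2/n$.

For \eqref{eq:model}, give $\cC_i$ the prior $\pi_i^{\otimes k}$ conditioned on the constraint in its definition. The constraint fails with probability at most $2n^{-2}$, again by Hoeffding's inequality. The two resulting laws of the data are therefore within total variation distance $4n^{-2}$. On the last $n-kp$ pixels, the two hypotheses are at squared distance $(n-kp)/4$. Le Cam's two-point argument gives $R(\cC)\ge(n-kp)(1-4n^{-2})/32$, which is at least $n/40$ for large $n$. \qed

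\section{Conclusion}\label{sec:conclusion}

For mean squared error in the Fisher norm, every coherent imaging system is equivalent, up to constants, to the additive model \eqref{eq:twin} on images of bounded contrast. For direct observations, apertures and Gaussian matrices, this reduces the Euclidean risk of de-speckling to that of denoising. When the number of looks reaches the coupling size, every additive noise estimator can be converted with no loss at all, and below that number this can fail.

Our conversions are existence results and do not preserve running time. Finding efficient ones remains open. The constants in Theorems~\ref{thm:main} and~\ref{thm:l2} have not been optimized.

\appendix

\section{Rationale for the assumptions}\label{app:assumptions}

\emph{The lower bound $\hh$.} It cannot be dropped from Theorem~\ref{thm:main}(ii). With $A_\ell=I_n$ and $\sigma=0$, an image in $\{0,1\}^n$ is recovered exactly from the zeros of $y_1$. Exact recovery is impossible under additive noise.

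\emph{The change of noise level.} The two parts of Theorem~\ref{thm:main} cannot use a common $s$, whatever constant replaces $12$. Take $A_1=I_n$, $L=1$, $\sigma=0$ and the classes $\{t\one,2t\one\}$ with $1/4\le t\le1/2$. Both minimax risks decay exponentially in $n$. By scaling, the exponent under speckle does not depend on $t$, while in \eqref{eq:twin} it is $t^2/(8s^2)$. For a star-shaped class the distinction disappears, since shrinking the class about its center gives $\Rt(\cC,Ks)\le K^2\Rt(\cC,s)$ for $K\ge1$.

\emph{Other speckle models.} The proofs of Theorems~\ref{thm:main} and~\ref{thm:l2} use only that the whitened data are centered Gaussian with covariance $F_0+\sum_i\theta_iF_i$, where all $F_i\succeq0$ and $\sum_{i\ge0}F_i=I$. One then takes $J_{ij}=\tr(F_iF_j)$. This covers complex circular speckle and colored additive noise. It also covers speckle that is independent across pixels and has a known correlation across looks; compare \cite{CMJ2}.

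\section{Proofs of the corollaries}\label{app:cor}

\subsection{Proof of Corollary \ref{cor:direct}}

Here $J=s^{-2}I_n$. If $f,f'\in[\hh,1]^n$ have intensities $\theta,\theta'$, then
\begin{equation}\label{eq:amp}
4\hh^2\|f-f'\|_2^2\le s^2\|\theta-\theta'\|_J^2\le4\|f-f'\|_2^2 .
\end{equation}

For the lower bound, take $\Phi=f$ and $\lambda=1/(\hh^4s^2)$. Denoising at level $\hh^2s/6$ resolves $\Phi$ at this level. By Lemma~\ref{lem:KL} and \eqref{eq:amp}, the speckle divergences are at most $\lambda\|f-f'\|_2^2$. Apply Lemmas~\ref{lem:info}(a) and~\ref{lem:compare}, then \eqref{eq:draw} and Lemma~\ref{lem:minimax}.

For the upper bound, take $\Phi=\theta/s$, $\lambda=1/192$ and $Z=f+(5s/\hh)W$. By \eqref{eq:amp}, the divergences of $Z$ are at most $\|\theta-\theta'\|_J^2/200$. Let $\hat f$ be the entrywise square root of the estimator in Lemma~\ref{lem:compare}, and let $f'$ be a posterior draw given $Z$. Lemmas~\ref{lem:compare} and~\ref{lem:info}(a) and \eqref{eq:amp} give $\E\|\hat f-f\|_2^2\le6\hh^{-2}\E\|f'-f\|_2^2$. Conclude by \eqref{eq:draw} and Lemma~\ref{lem:minimax}. \qed

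\subsection{Proof of Corollary \ref{cor:aperture}}

The matrix $A^TA$ is convolution with $z\mapsto n^{-1}\sum_{\omega\in S}e^{2\pi i\omega\cdot z/n_0}$, and $J=L(1+\sigma^2)^{-2}(A^TA)^{\odot2}$. So $s^2J$ has eigenvalue $2|S\cap(S+\nu)|/m$ at frequency $\nu$, and $\Pi\preceq s^2J\preceq2I$. Apply Theorem~\ref{thm:l2} with $N=1$, $\gamma=2$, $\eta=0$ and $\varepsilon=2\sup_\cC\|\theta-\Pi\theta\|_2$. Since $6\sqrt2<9$ and $\Rt$ is nondecreasing in the noise level, the first claim follows.

Now let $S$ be a ball of radius $r$, so that $m\asymp r^d$. In this paragraph constants may depend on $d$, $\hh$ and the H\"older ball. The range of $\Pi$ contains all frequencies with $\|\nu\|_2\le cr$. Jackson's approximation theorem therefore gives $\|\theta-\Pi\theta\|_2^2\le Cnm^{-2\beta/d}$ on $\cC$. Conversely, $J$ vanishes at the frequencies $\pm(\lceil3r\rceil,0,\dots,0)$. By \eqref{eq:DJ}, the two members
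\[
z\mapsto\tfrac12(1+\hh^2)\pm cr^{-\beta}\cos\big(2\pi\lceil3r\rceil z_1/n_0\big)
\]
of $\cC$ give the same law, so $R(\cC)\ge cnm^{-2\beta/d}$. Finally, the classical denoising bounds (see \cite{Tsybakov}), measured on the grid, give
\[
\Rt(\cC,s)/n\asymp\min\big\{1,\ s^2,\ (s^2/n)^{2\beta/(2\beta+d)}\big\}.
\]
The middle term is below the last only if $s^2\le n^{-2\beta/d}$, and then both are at most $m^{-2\beta/d}$. Together these bounds prove \eqref{eq:holder}. \qed

\subsection{Proof of Corollary \ref{cor:gauss}}

We use the following special case of \cite[Theorem 3.3]{ALPT}. Let $X_1,\dots,X_n$ be independent centered vectors in $\R^p$, with $n\le p$, whose marginals along unit vectors have sub-exponential norm at most $K$. With probability at least $1-Ce^{-c\sqrt n}-2\P(\max_i|\,\|X_i\|_2^2/p-1|\ge1/4)$, every unit vector $v\in\R^n$ satisfies
\[
\Big|\frac1p\Big\|\sum_iv_iX_i\Big\|_2^2-1\Big|\le C(K+2)^2\sqrt{n/p}\,\log\big(e\sqrt{p/n}\big)+\frac14 .
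\]

Let $a_1,\dots,a_n$ be the columns of one matrix $A=A_\ell$. Apply this result to
\[
X_i=\frac{a_ia_i^T-I}{\sqrt2}\qquad\text{and to}\qquad X_i^0=\frac{a_ia_i^T-\|a_i\|_2^2I/m}{\sqrt2},
\]
in $\Sym_m$ and in its traceless subspace, respectively. Their marginals are centered Gaussian quadratic forms of variance one, so $K\le C$. Their squared norms are $(\|a_i\|_2^4-2\|a_i\|_2^2+m)/2$ and $(1-1/m)\|a_i\|_2^4/2$. For $m\ge C$, the required norm bounds hold once $0.95m\le\|a_i\|_2^2\le1.05m$ for all $i$, which fails with probability at most $2ne^{-cm}$.

The matrix $A\diag(v)A^T$ equals $\sqrt2\sum_iv_iX_i+(\one^Tv)I$, and its traceless part is $\sqrt2\sum_iv_iX_i^0$. So, for $m\ge C\sqrt n$, with probability at least $1-Ce^{-c\sqrt n}$,
\begin{equation}\label{eq:KR}
cm^2\|v\|_2^2\le\|A\diag(v)A^T\|_F^2\le Cm^2\|v\|_2^2+2m(\one^Tv)^2\qquad\text{for all }v .
\end{equation}
The standard bounds on Gaussian singular values \cite{DS} hold with probability at least $1-Ce^{-cn}$. They give $AA^T\preceq9\max(m,n)I$, and also $AA^T\succeq(n/16)I$ when $m\le n/4$. Take a union bound over $\ell$. Since $\|v\|_J^2=\sum_\ell\|\Sigma_\ell^{-1/2}A_\ell\diag(v)A_\ell^T\Sigma_\ell^{-1/2}\|_F^2$, we obtain
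\begin{equation}\label{eq:Jgauss}
c\|v\|_2^2\le s^2\|v\|_J^2\le C\big(\|v\|_2^2+(\one^Tv)^2\big).
\end{equation}
The left inequality follows from \eqref{eq:KR}, and so does the right one when $m\le n/4$. When $m>n/4$, the right one follows from $\|B_\ell\diag(v)B_\ell^T\|_F\le\|B_\ell\|^2\|v\|_2$ and $\|B_\ell\|^2\le\min(1,36m/\sigma^2)$.

Partition $\cC$ by splitting the values of $\one^T\theta\in[0,n]$ into intervals of length $s$. As $s\ge L^{-1/2}$, there are $N\le1+n\sqrt L$ cells. By \eqref{eq:Jgauss}, Theorem~\ref{thm:l2} applies with a constant multiple of $s$, with $\gamma\le C$, $\varepsilon=0$ and $\eta\le Cs$. \qed

\begin{remark}\label{rem:smallm}
Suppose that the amplitudes lie in a compact subset of $[\hh,1]^n$ whose $\epsilon$-covering numbers are at most $(a_0n^{a_1}/\epsilon)^k$ for $\epsilon\le1$. Suppose also that $L\le n^{a_2}$ and $Ck\log(en)\le m\le cn$, where constants may now depend on $\hh,a_0,a_1,a_2$. By \cite[Theorem 2.16]{CYLJM}, with probability at least $1-C(en)^{-3}$, every $v\in\cC-\cC$ satisfies
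\[
\Big|\frac1{Lm(m+1)}\sum_\ell\|A_\ell\diag(v)A_\ell^T\|_F^2-\mathcal Q(v)\Big|\le\frac{\mathcal Q(v)}{64}+\frac{n^2}{m^2L},\qquad\mathcal Q(v)=\|v\|_2^2+\frac{(\one^Tv)^2}{m+1}.
\]
Used in place of \eqref{eq:KR}, this gives \eqref{eq:Jgauss} on $\cC-\cC$ up to additive terms $Cs^2$. Theorem~\ref{thm:l2} then applies with $\varepsilon,\eta\le Cs$, so the bounds of Corollary~\ref{cor:gauss} hold for this class with high probability.
\end{remark}

\end{document}
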